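\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}\def\F{{\mathbb F}}
\def\Qb{\overline{\mathbb Q}}\def\cO{{\mathcal O}}\def\cI{{\mathcal I}}
\def\p{{\mathfrak p}}\def\f{{\mathfrak f}}\def\fB{{\mathfrak B}}\def\fa{{\mathfrak a}}\def\fb{{\mathfrak b}}\def\fg{{\mathfrak g}}
\def\triv{{\mathbf 1}}
\def\saw#1{(\!(#1)\!)}
\DeclareMathOperator{\BSD}{BSD}\DeclareMathOperator{\Reg}{Reg}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\len}{len}
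\DeclareMathOperator{\Lie}{Lie}\DeclareMathOperator{\lie}{lie}\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\reg}{reg}\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gr}{gr}\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\MW}{MW}\DeclareMathOperator{\Cl}{Cl}
\input cyracc.def
\font\tencyr=wncyr10
\def\sha{\text{\tencyr\cyracc{Sh}}}

\begin{document}

\title[Factorising BSD quotients]{On factorising BSD quotients into Artin twists without conjectures on $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G40 (11G05, 11R33)}

\begin{abstract}
Dokchitser, Evans and Wiersema conjectured that the Birch--Swinnerton-Dyer quotients of an elliptic curve $E/\Q$ over number fields factor into invariants of Artin representations with six properties. They deduced this from the Birch--Swinnerton-Dyer conjecture, Deligne's conjecture, the Riemann hypothesis and further conjectures. We assume only the finiteness of $\sha$, which is part of the statement. We prove the first four properties for all Artin representations, and the last two at the level of ideals. Apart from explicit exceptions at $2$ and $3$, we reduce the rationality property to the vanishing of one element in a quotient of the class group of a real abelian field. This gives the whole conjecture for all symmetric Galois groups, among others, and the rationality property for all $p$-groups with $p\ge5$. We do not prove that the obstruction vanishes in general.
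\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $E/\Q$ be an elliptic curve with minimal differential $\omega$. For a number field $k$ put
$$
\BSD(E/k)=\frac{\Reg_{E/k}|\sha_{E/k}|}{|E(k)_{\tors}|^2}\prod_{v\nmid\infty}c_v(E/k)\Bigl|\frac{\omega}{\omega_v^{\min}}\Bigr|_v .
$$
Since $L(E/k,s)$ is a product of Artin twists, one expects $\BSD(E/k)$ to factor in the same way. Dokchitser, Evans and Wiersema \cite{DEW} made this into a precise arithmetic conjecture. They asked for a justification that avoids the Birch--Swinnerton-Dyer conjecture \cite[Problem 9]{DEW}. The purpose of this article is to give one for a large part of their conjecture, and to identify what is left.

\subsection{The conjecture}

Let $\rho$ be an Artin representation of $\Gal(F/\Q)$, with character field $\Q(\rho)$. Let $w_\rho$ and $w_{E,\rho}$ be the root numbers of $\rho$ and of the twist of $E$ by $\rho$, and put
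$$
r(\rho)=\langle\rho,E(F)\otimes\C\rangle,\qquad U(\rho)=w_{E,\rho}\,w_\rho^{-2}.
$$

\begin{conjecture}[{\cite[Conjecture 4]{DEW}}]\label{conj}
One can attach numbers $\BSD(E,\rho)\in\C^\times$ to the Artin representations over $\Q$ so that:
\begin{enumerate}[leftmargin=2.5em]
\item[C1.] $\sha_{E/k}$ is finite and $\BSD(E,\Ind_{k/\Q}\triv)=\BSD(E/k)$ for all number fields $k$;
\item[C2.] $\BSD(E,\rho\oplus\rho')=\BSD(E,\rho)\BSD(E,\rho')$;
\item[C3.] $\BSD(E,\rho)=(-1)^{r(\rho)}U(\rho)\BSD(E,\rho^*)$;
\item[C4.] $w_\rho\BSD(E,\rho)\in\R_{>0}$ when $\rho$ is self-dual;
\item[C5.] when $r(\rho)=0$, the number $\BSD(E,\rho)$ lies in $\Q(\rho)$ and $\BSD(E,\rho^\fg)=\BSD(E,\rho)^\fg$ for $\fg\in\Gal(\Q(\rho)/\Q)$;
\item[C6.] $\BSD(E,\chi)\in\Z[\zeta_d]$ for each Dirichlet character $\chi$ of order $d>1$ with $r(\chi)=0$, provided that $E$ and $\chi$ have coprime conductors, or that $E$ is semistable and has no non-trivial isogenies over $\Q$.
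\end{enumerate}
\end{conjecture}

In \cite[Theorem 5]{DEW} this is deduced from six hypotheses. They are the analytic continuation, functional equation and Riemann hypothesis for all $L(E,\rho,s)$, the Birch--Swinnerton-Dyer conjecture over all number fields, Deligne's period conjecture, and Stevens's conjecture on the Manin constant. The last has since been proved by Chi, Liu and Nie \cite{CLN}.

On the arithmetic side, T.~and V.~Dokchitser showed that finiteness of $\sha$ makes C1 and C2 consistent \cite[Theorem 2.3]{DD1}, and that it implies C3 for permutation representations \cite{DD3}. The work closest to ours is that of Aylward \cite{Ay}. Assuming the parity conjecture for twists, she proves the consequences of C5 modulo norms from quadratic fields, for curves that are semistable at $2$ and $3$.

\medskip
\noindent\textbf{Standing hypothesis.} \emph{The group $\sha_{E/k}$ is finite for every number field $k$.}
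\medskip

This is contained in C1, so it cannot be weakened. According to \cite[\S1]{Ge} it has recently been proved by OpenAI. Granting that result, everything below is unconditional.

\subsection{The conjecture from finiteness of $\sha$}

Write $K^+$ for the maximal real subfield of an abelian field $K$.

\begin{definition}
An irreducible Artin representation $\rho$ is \emph{admissible} if either
\begin{enumerate}[leftmargin=2.5em]
\item[(a)] $\Q(\rho)/\Q(\rho)^+$ is unramified above $2$, and also above $3$ in case $E$ and $\rho$ are both wildly ramified at $3$; or
\item[(b)] $\rho$ is a Dirichlet character unramified at the additive primes of $E$.
\end{enumerate}
\end{definition}

In particular every irreducible self-dual representation is admissible.

\begin{theorem}\label{thm:main}
There are numbers $\BSD(E,\rho)$ with the following properties.
\begin{enumerate}[leftmargin=2.5em]
\item C1--C4 hold for all Artin representations.
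\item C5 holds for every sum of admissible representations $\rho$ for each of which $\Q(\rho)^+/\Q$ is ramified at no more than one prime.
\item C6 holds when $\Q(\zeta_d)^+$ has class number one. So does C5 for admissible Dirichlet characters of such an order $d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:groups}
Conjecture \ref{conj} holds in full for the representations of $G=\Gal(F/\Q)$ in each of the following cases:
\begin{enumerate}[leftmargin=2.5em]
\item $E$ is arbitrary and all characters of $G$ are rational, for instance $G=S_n$;
\item $E$ is arbitrary and $G$ is dihedral of order $2p^n$, a generalised quaternion $2$-group, or one of $A_5$, $A_6$, $A_7$, $\mathrm{SL}_2(\F_5)$, $\mathrm{PSL}_2(\F_7)$;
\item $E$ is semistable at $2$ and $3$, and $G=A_n$ for any $n$;
\item $G$ is abelian of exponent at most $70$, and no additive prime of $E$ ramifies in $F$.
\end{enumerate}
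If $G$ is any $p$-group, then C1--C5 hold for every $E$ when $p\ge5$, and for every $E$ of conductor not divisible by $27$ when $p=3$.
\end{corollary}

\subsection{The ideal of an Artin twist}

By \cite[Theorem 2.3]{DD1} and Artin induction, there is a unique homomorphism $B$ from rational-valued virtual characters to $\R_{>0}$ with $B(\Ind_{k/\Q}\triv)=\BSD(E/k)$. The main work is the following. Parts (1)--(3) need no admissibility hypothesis.

\begin{theorem}\label{thm:ideal}
For each Artin representation $\rho$ with $r(\rho)=0$ there is a fractional ideal $\fB(\rho)$ of $\Q(\rho)$, defined in \S\ref{ss:def}, such that:
\begin{enumerate}[leftmargin=2.5em]
\item $\fB(\rho^\fg)=\fB(\rho)^\fg$, and the norm of $\fB(\rho)$ is $B(\bigoplus_\fg\rho^\fg)$;
\item $\fB(\rho)=U(\rho)\fB(\rho^*)$;
\item $\fB(\chi)$ is integral under the hypotheses of C6;
\item if $\rho$ is admissible and not self-dual, and $x_0\in\Q(\rho)^\times$ has $x_0/\bar x_0=U(\rho)$, then $x_0^{-1}\fB(\rho)$ is extended from an ideal of $\Q(\rho)^+$.
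\end{enumerate}
\end{theorem}

The element $x_0$ in (4) exists by Hilbert's Theorem 90. For irreducible self-dual $\rho$, choose instead $x_0\in\Q(\rho)$ with $w_{\rho^\fg}x_0^\fg>0$ for all $\fg$. Let $\Cl(\rho)$ be the class group of $\Q(\rho)^+$, taken in the narrow sense if $\rho$ is self-dual. For admissible $\rho$ with $r(\rho)=0$ we obtain a class
$$
\kappa(\rho)=[x_0^{-1}\fB(\rho)]\in\Cl(\rho)
$$
independent of $x_0$. Let $\bar\kappa(\rho)$ be its image in the $\Gal(\Q(\rho)^+/\Q)$-coinvariants of $\Cl(\rho)$.

\begin{theorem}\label{thm:obs}
There are numbers $\BSD(E,\rho)$ that satisfy C1--C4 for all representations, C5 for all sums of admissible $\rho$ with $\bar\kappa(\rho)=0$, and C6 for all $\chi$ with $\kappa(\chi)=0$. Conversely, Conjecture \ref{conj} implies that $\bar\kappa(\rho)=0$ for all admissible $\rho$ with $r(\rho)=0$.
\end{theorem}

\begin{remark}
We fall short of Conjecture \ref{conj} in two ways. We do not prove Theorem \ref{thm:ideal}(4) for inadmissible $\rho$. We also do not prove that $\kappa(\rho)$ or $\bar\kappa(\rho)$ always vanishes; this is an elliptic analogue of Chinburg's conjecture on units \cite{Ch}. Thus the dihedral application \cite[Theorem 8]{DEW} now needs only finiteness of $\sha$, by C3, while \cite[Theorems 6 and 7]{DEW} remain conditional.
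\end{remark}

\begin{remark}
The definition of $\fB(\rho)$ is not new in substance. It is the ideal that the Bloch--Kato conjecture assigns to the $L$-value; see \cite{FPR}, and Burns and Macias Castillo \cite{BMC} for Artin twists. Part (2) of Theorem \ref{thm:ideal} is the compatibility with the functional equation predicted in \cite{FPR}. Its reduction to characters of order prime to $p$ follows Tate's treatment of Stark's conjecture \cite{Ta}. Condition C3 contains the parity conjecture for self-dual twists, which we need as a tool. We obtain it from the methods of \cite{DD2,DD3,MR} and a theorem of Nekov\'a\v r.
\end{remark}

\subsection{Layout}

In \S\ref{s:ideal} we construct $\fB(\rho)$ and prove Theorem \ref{thm:ideal}(1)--(3). In \S\ref{s:parity} we work modulo $2$, first with ranks and then with valuations, and prove Theorem \ref{thm:ideal}(4). In \S\ref{s:end} we deduce Theorems \ref{thm:obs} and \ref{thm:main} and Corollary \ref{cor:groups}.

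\subsection{Notation}\label{ss:not}

When a prime $p$ is given we fix an embedding $\Qb\to\Qb_p$.

\smallskip
\begin{tabular}{ll}
$\ord$, $\p$ & the valuation of $\Qb_p$ with $\ord p=1$, and its maximal ideal.\\
$\cO$ & the integers of a sufficiently large finite unramified extension of $\Q_p$.\\
$\len$ & the length over $\cO$.\\
$\f_E$, $\f_\rho$ & conductors; $a(\cdot)$ is a local conductor exponent.\\
$G_v$, $I_v$, $\Fr$ & decomposition group, inertia group and geometric Frobenius at $v$.\\
$\saw{x}$ & $x-\frac12(\lfloor x\rfloor+\lceil x\rceil)$.\\
$\Lambda$, $c_\infty$ & the period lattice of $\omega$, and the number of components of $E(\R)$.\\
$\Omega_+$, $\Omega_-$ & generators of $\{z+\bar z:z\in\Lambda\}$ and of $\Lambda\cap i\R$.
\end{tabular}
\smallskip

A representation or lattice over a number field $k$ is regarded as one over $\Q$ by induction. A bilinear form has \emph{multiplier} $\lambda$ if $(gx,gy)=\lambda(g)(x,y)$. Local constants are normalised as in \cite{De}.

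Let $V$ be the rational Tate module of $E$. We have $U=\prod_vU_v$, where at finite places
$$
U_v(\rho)=\frac{\varepsilon_v(V\otimes\rho)}{\varepsilon_v(\rho\oplus\rho(1))}=\frac{w_v(W\otimes\rho)}{w_v(\rho)^2}.
$$
Here $W$ is the Weil--Deligne representation of $E$, normalised to have determinant $1$. At infinite places $U_v(\rho)=(-1)^{\dim\rho^{G_v}}$.

The representations $V\otimes\rho$ and $\rho\oplus\rho(1)$ have the same dimension and determinant. So $U_v$ is independent of all choices, invariant under induction and Galois equivariant, and $U_v(\rho^*)=U_v(\rho)^{-1}$. It equals $1$ at good places and is a $p$-adic unit for $v\nmid p$. It also equals $1$ on symplectic representations \cite[Proposition 8]{Ro}.

\section{The ideal attached to a twist}\label{s:ideal}

\subsection{Definition}\label{ss:def}

Fix $G=\Gal(F/\Q)$ and a $G$-invariant positive definite $\Q$-valued pairing on $E(F)\otimes\Q$. This pairing will stand in for the height pairing.

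A $\Z[G]$-lattice $T$ gives an abelian variety $A_T=E\otimes T$ over $\Q$, with dual $A_{T^*}$ and finite Tate--Shafarevich group. Fix a prime $p$. Write
$$
\sha(T),\quad\tors(T),\quad\MW(T),\quad X(T),\quad\Phi_\ell(T),\quad\Lie(T)
$$
for the $p$-adic completions of $\sha(A_T)$, of $A_T(\Q)_{\tors}$, of $A_T(\Q)/\!\tors$, of $A_T(\Q_p)$, of the group of rational components at $\ell$, and of the Lie algebra of the N\'eron model.

Every $\Z_p[G]$-lattice $T$ is a summand of the completion of a $\Z[G]$-lattice: choose a complement $T''$ such that $(T\oplus T'')\otimes\Q_p$ is free. Homomorphisms commute with completion, so these six additive functors extend to all $\Z_p[G]$-lattices. They take $\cO[G]$-lattices to $\cO$-modules.

Let $T$ be an $\cO[G]$-lattice with character $\rho$. Through $\omega$, the module $\Lie(T)$ is a lattice in $(\Qb_p\otimes_{\Z_p}T)^{G_p}$. A basis of any lattice $Y$ in this space maps to a basis of $\Qb_p\otimes_\cO T$. Let $\delta(Y)$ be the valuation of its determinant relative to a basis of $T$. Put
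\begin{gather*}
\gamma(T)=\ord\bigl(w_p(\rho^*)\textstyle\sqrt{\f_\rho}\bigr),\qquad \lie(T)=\gamma(T)-\delta(\Lie T),\\
t_p(T)=\len\Phi_p(T)+\lie(T),\qquad t_\ell(T)=\len\Phi_\ell(T)\quad(\ell\ne p),\\
t_\infty(T)=\ord(c_\infty)\len H^1(\R,T).
\end{gather*}
Let $\reg(T)$ be the valuation of the determinant of the pairing between $\MW(T)$ and $\MW(T^*)$. Finally, put
$$
b(T)=\len\sha(T)-\len\tors(T)-\len\tors(T^*)+\reg(T)+\sum_vt_v(T).
$$
Regarding $T$ as a $\Z_p$-lattice multiplies each term by $[\cO:\Z_p]$. For a lattice over $k$, Weil restriction lets us compute the terms over $k$. The local terms then split into terms $t_v(T)$, indexed by the places of $k$, which depend only on the $G_v$-lattice $T$.

\begin{proposition}\label{prop:b}
The numbers $t_v(T)$ and $b(T)$ are integers, and $b(T)$ depends only on the character of $T$. For the trivial lattice over $k$, it is the valuation of $\BSD(E/k)$ computed with our pairing in place of the height pairing.
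\end{proposition}

\begin{proof}
The inertia group of $\Q_p$ acts by $\det\rho^{-1}$ both on the determinant defining $\delta$ and on the Galois Gauss sum $\varepsilon_p(\rho^*)$. The latter has valuation $\gamma(T)$. So their quotient is unramified, and $\lie(T)\in\Z$.

Let $T$ be a $\Z[G]$-lattice. Under complex conjugation it is a sum of trivial, sign and regular lattices. Consider
$$
|\pi_0(A_T(\R))|\cdot|\det((\Lambda\otimes T)^+:T)|.
$$
The three kinds of summand contribute $|\Omega_+|$, $c_\infty|\Omega_-|$ and $|\Omega_+\Omega_-|$ to it. The real period of $A_T$ is this number divided by the absolute determinant of the N\'eron Lie lattice relative to $T$. Hence, for two lattices $T,T'$ in the same $\Q[G]$-module, $b(T)-b(T')$ is the valuation of the ratio of the full BSD quotients of $A_T$ and $A_{T'}$, periods included. Note here that the ratio of the regulators is an index, independent of the pairing. The full ratio is $1$ by the theorem of Cassels and Tate \cite[I.7.3]{Mi}. For two $\Z_p[G]$-lattices with the same character, add a common complement and use additivity.

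For the trivial lattice over $k$, both $\gamma$ and $\delta(\cO_k\otimes\Z_p)$ are half the valuation of the discriminant of $k$. This gives the last claim.
\end{proof}

The Brauer group of $\Q_p^{\rm nr}$ is trivial, so every character with values in $\Q_p^{\rm nr}$ comes from an $\cO[G]$-lattice. Extend $b$ to the unique $\Gal(\Qb_p/\Q_p)$-invariant linear form on all virtual characters. If $\rho$ has $e$ conjugates under inertia, then $e\,b(\rho)\in\Z$. Also $b=0$ for almost all $p$. So there is a unique fractional ideal $\fB(\rho)$ of $\Q(\rho)$ with
$$
\ord\fB(\rho)=b(\rho)\qquad\text{for all $p$ and all embeddings $\Qb\to\Qb_p$.}
$$

\begin{proof}[Proof of Theorem \ref{thm:ideal}(1)]
Equivariance holds by construction. Write a multiple of $\bigoplus_\fg\rho^\fg$ as a difference of permutation representations. As $r(\rho)=0$, the corresponding ratio of regulators is an index, independent of the pairing. Now apply Proposition \ref{prop:b}.
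\end{proof}

\subsection{The local term at $p$}

Here $k$ is a finite extension of $\Q_p$, with residue field of order $q=p^f$ and normalised valuation $\val$. We write $t$ for its local term. Scaling $\omega$ changes $t(T)$ by a fixed integer times $\rk T$. This affects none of our local assertions, so we take $\omega$ minimal over $k$.

\begin{lemma}\label{lem:vol}
\begin{enumerate}[leftmargin=2.5em]
\item For an exact sequence of lattices $0\to T_1\to T_2\to T_3\to0$,
$$
t(T_1)=t(T_2)-t(T_3)+\len\coker(X(T_2)\to X(T_3)).
$$
\item The difference $t(T)-t(T^*)$ depends only on the character of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $k=\Q_p$ and $\cO=\Z_p$. Put $\vol(T)=\len X(T)_{\tors}-\delta(\log X(T))$. The N\'eron volume of an abelian variety is its Tamagawa number times an isogeny invariant. Adding complements, we see that $t-\vol$ depends only on the character, and additively so. Since $X$ is left exact, (1) follows.

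If $T\subset T'$ has index $p^n$, then $\vol(T')-\vol(T)=\len\coker-\len\ker-n$, for the map $X(T)\to X(T')$. By local duality and the Euler characteristic formula, the values of $\len\coker-\len\ker$ for this isogeny and its dual add up to $2n$. This gives (2).
\end{proof}

Define $j$ by the Kodaira type of $E/k$, and let $d$ be its denominator:
$$
\begin{array}{c|cccccccc}
&\mathrm I_n&\mathrm{II}&\mathrm{III}&\mathrm{IV}&\mathrm I_n^*&\mathrm{IV}^*&\mathrm{III}^*&\mathrm{II}^*\\\hline
j&0&1/6&1/4&1/3&1/2&2/3&3/4&5/6
\end{array}
$$
We use the following from \cite[Theorem 3]{DD4}, valid for all $p$. Over a tame extension of ramification degree $e$, the valuation of the minimal discriminant is $e\val(\Delta^{\min})-12\lfloor ej\rfloor$, and $E$ is semistable exactly when $d\mid e$. In particular $W$ is wildly ramified if and only if $p\mid d$.

Let $k'/k$ be Galois of degree prime to $p$, and let $\Theta$ be an $\cO[\Gal(k'/k)]$-lattice. Put $\gr^xk'=\{\val\ge x\}/\{\val>x\}$, and
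$$
m(x)=m_\Theta(x)=\len(\gr^xk'\otimes_{\Z_p}\Theta)^{\Gal(k'/k)},\qquad M(x_1,x_2)=\sum_{x_1\le x<x_2}m(x).
$$
Set $M(x_2,x_1)=-M(x_1,x_2)$. The function $m$ depends only on the action of inertia. It has period $1$, with sum $f\rk\Theta$ over a period. It satisfies $m_{\Theta^*}(x)=m(-x)$, and $m(px)=m(x)$ for $x\in\val k'^\times$. For a character $\theta$ it counts numbers $s_i\in[0,1)$, indexed by $i\in\Z/f\Z$, with $s_{i+1}\equiv ps_i\bmod\Z$.

\begin{lemma}\label{lem:tame}
We have $\ord w(\theta)=-\sum_i\saw{s_i}$ and $\lie(\Theta)=M(-j,0)$. In particular $\lie(\theta)=\sum_i\lfloor s_i+j\rfloor$.
\end{lemma}

\begin{proof}
The first formula is Stickelberger's theorem. Let $Y=(\cO_{k'}\otimes\Theta)^{\Gal(k'/k)}$. For $\Theta=\theta$, both $\gamma$ and $\delta(Y)$ equal $\frac12\ord\disc(k/\Q_p)+\sum s_i$. By Artin induction $\gamma(\Theta)=\delta(Y)$ in general; this is Fr\"ohlich's comparison of resolvents and Gauss sums \cite{Fr}. As $\Theta$ is projective, $\Lie\Theta$ is obtained from $Y$ by replacing $\cO_{k'}$ with the N\'eron Lie lattice of $E/k'$. That lattice is $\{\val\ge-j\}$.
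\end{proof}

\subsection{The functional equation}

\begin{proposition}\label{prop:fe}
For all $v$ and $T$ we have $t_v(T)-t_v(T^*)=\ord U_v(T)$.
\end{proposition}

The modules $\sha(T)$ and $\sha(T^*)$ are dual, so summing over $v$ gives $b(\rho)-b(\rho^*)=\ord U(\rho)$. This is Theorem \ref{thm:ideal}(2).

\begin{proof}
Grothendieck's pairing is perfect over finite residue fields \cite{Mc}, so $\Phi_v(T)$ and $\Phi_v(T^*)$ have equal length. Thus both sides vanish unless $v\mid p$.

Let $v\mid p$. By Lemma \ref{lem:vol}, both sides extend to linear forms on characters, invariant under induction and under $\Gal(\Qb_p/\Q_p)$. By Artin induction it suffices to treat one-dimensional characters $\psi\theta$, with $\psi$ of $p$-power order and $\theta$ of order prime to $p$. The sum of the inertia conjugates of $\psi\theta$ is a combination of characters induced from restrictions of $\theta$. So it suffices to treat $\theta$, over an arbitrary $k$.

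If $\theta$ is unramified both sides vanish. Otherwise, by Lemma \ref{lem:tame}, the left side is
\begin{equation}\label{eq:fe}
\sum_i\bigl(\lfloor s_i+j\rfloor-\lfloor1-s_i+j\rfloor\bigr)=-2\ord w(\theta)-S+\tfrac12(n_+-n_-),
\end{equation}
where $S=\sum_i(\saw{s_i+j}+\saw{s_i-j})$ and $n_\pm=\#\{i:s_i\pm j\in\Z\}$. We must show that $\ord w(W\otimes\theta)=-S+\frac12(n_+-n_-)$.

Suppose $p\nmid d$. An unramified extension multiplies both sides by its degree, so we may assume that $W$ has semisimplification $\mu\oplus\mu^{-1}$. On inertia these two characters have $s_0\equiv\mp j$.

In the potentially supersingular case $\mu$ has finite order, so the valuation is $-S$. Also $n_+=n_-$, because $p\equiv-1\bmod d$. The potentially multiplicative case is the same: there $d\le2$, and monodromy contributes a root of unity.

In the potentially ordinary case $p\equiv1\bmod d$. Let $\mu$ be the character on the slope one line in the crystalline cohomology of the reduction. Then $\ord\mu(\Fr)=f/2$. This line reduces to the line of invariant differentials, and $\val(\omega/\omega^{\min})=-j$ over a field of good reduction. So $\mu$ has $s_i\equiv-j$. The valuation is therefore
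$$
-S+\tfrac f2\bigl(a(\mu\theta)-a(\mu^{-1}\theta)\bigr)=-S+\tfrac12(n_+-n_-).
$$

Suppose $p\mid d$. Then $n_\pm=0$, and $W\otimes\theta$ has no vector fixed by wild inertia. The root number of an Artin representation with this property is a root of unity \cite{DH}. If $W$ is not an Artin representation, then $p=2$ and inertia acts on $W$ by $\pm1$. In that case $a(\mu\theta)=a(\mu^{-1}\theta)$, and the unramified twists cancel. So $\ord w(W\otimes\theta)=0$ in all cases.

Since $d\in\{2,3,4,6\}$, the numbers $\pm j$ are all the fractions modulo $\Z$ with denominator $d$. By M\"obius inversion of the distribution relation, $S$ is therefore a multiple of $\sum_{n\mid d}\mu_{\text{M\"ob}}(d/n)\sum_i\saw{ns_i}$. The inner sum is unchanged by $n\mapsto pn$, so the terms cancel in pairs and $S=0$.
\end{proof}

\begin{remark}
If $E$ has type IV at $7$ and $\chi$ is cubic of conductor $7$, then \eqref{eq:fe} gives $\ord U(\chi)=\pm1$ for $p=7$. So $U(\rho)$ need not be a root of unity, and $\fB(\rho)$ need not be fixed by complex conjugation. This is why $x_0$ is needed; compare \cite[Theorem 13(6),(8)]{DEW}.
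\end{remark}

\subsection{Integrality}

\begin{proof}[Proof of Theorem \ref{thm:ideal}(3)]
Write $\chi=\psi\theta$, with $\psi$ of order $p^a$ and $\theta$ of order prime to $p$. Let $T=\cO[\zeta_{p^a}]$, with Galois acting by $\chi$. We must show that $b(T)\ge0$.

All $t_v(T)$ are non-negative. This needs proof only if $v=p$ ramifies in $\chi$, and then $E$ is semistable at $p$. For $a=0$ use Lemma \ref{lem:tame}. For $a>0$, let $k_2/k_1$ be the top layer of degree $p$ in the field cut out by $\psi$. Then $T$ is the kernel of $\Ind_{k_2/\Q}\theta\to\Ind_{k_1/\Q}\theta$. Component groups of semistable curves inject under base change, so Lemmas \ref{lem:vol} and \ref{lem:tame} give
\begin{equation}\label{eq:norm}
t_p(T)\ge\len\coker\bigl(X(\Ind_{k_2/\Q}\theta)\to X(\Ind_{k_1/\Q}\theta)\bigr).
\end{equation}

So we may assume that $\tors(T)$ or $\tors(T^*)$ is non-zero. Then $\theta^{\pm1}$ embeds in $E[p]\otimes\cO$. For odd $p$ this gives a rational $p$-isogeny. For $p=2$ it gives either that, or a cyclic cubic $2$-division field, which for semistable $E$ would be everywhere unramified. This settles the semistable case, so assume that the conductors are coprime.

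\emph{Case 1: $\chi$ is ramified at $p$.} Then $E$ has good ordinary reduction at $p$. Suppose that the connected subgroup $Z\subset E[p]$ is defined over $\Q$, and let $E'=E/Z$. The proof of Proposition \ref{prop:b}, applied to the isogeny with kernel $Z\otimes T$, gives
$$
b_E(T)-b_{E'}(T)=\rk T\cdot\ord(\Omega_\pm(E')/\Omega_\pm(E)),\qquad\pm1=\chi(-1).
$$
This is non-negative, because $E'\to E$ is \'etale at $p$ and so gives an inclusion of $p$-adic period lattices. The lattices shrink within a finite isogeny class. After finitely many steps we may therefore assume that $Z$ is not defined over $\Q$.

Reduction then embeds $\tors(T)$ in $\tilde E[p^\infty]\otimes T$. So $\tors(T)$ is killed by $\chi(g)-1$ for $g$ in any inertia group, and hence for all $g$. The same holds for $T^*$. If either is non-zero, then $\theta=\triv$, and both equal $E(\Q)[p]$ and have length $1$.

Localise $k_2/k_1$ at a place above $p$, where it is ramified. By \cite[Theorem 1]{LR}, the cokernel of the norm on the formal group is $\Z_p/(p,u-1)$, where $u$ is the unit root of Frobenius. This has order $p$. It injects into the cokernel of the norm on $E$, since the $p$-torsion of $\tilde E$ lifts to $E(\Q)$. The reduction contributes a further factor $p$. So $t_p(T)\ge2$ by \eqref{eq:norm}.

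\emph{Case 2: $\chi$ is unramified at $p$.} Then $\theta=\triv$. For each ramified prime $\ell$ we have $t_\ell(T)\ge\len\tors(T)$ and $t_\ell(T)=t_\ell(T^*)\ge\len\tors(T^*)$. So we may assume that only one prime $\ell$ ramifies. It is then totally ramified.

Let $A=E\otimes\Z[\zeta_{p^a}]$ and $\pi=1-\zeta_{p^a}$. Then $A(\Q_\ell^{\rm nr})[p^\infty]=A[\pi]=E[p]$, and $\tors(T)=E(\Q)[p]$. Let $\mathcal S\subset H^1(\Q,A)[p^\infty]$ consist of the classes that are unramified at all primes other than $\ell$, and trivial at $\infty$ if $\chi$ is even. These local conditions have lengths $t_v(T)$ \cite[I.3]{Mi}, and the one at $\ell$ surjects onto the dual of $\tors(T^*)$. The Cassels--Tate exact sequence \cite[I.6]{Mi} gives
$$
\len\mathcal S=b(T)+\len\tors(T).
$$

Now consider $E(\Q)/p\to H^1(\Q,A[\pi])\to H^1(\Q,A)$. Over any field on which $\chi$ is trivial, $E[p]\to A$ factors through $E$. So the image lies in $\mathcal S$. The kernel of the second map is $A(\Q)/\pi$, whose non-zero classes are ramified at $\ell$. The classes from $E(\Q)/p$ are unramified at $\ell$. So the composite is injective, and $\len\mathcal S\ge\len\tors(T)$.
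\end{proof}

\section{Parity of ranks and of valuations}\label{s:parity}

\subsection{Self-dual lattices}\label{ss:sd}

An invariant symmetric form on $T\otimes\Q$ makes $\MW(T)\otimes\Q$ a quadratic space. Let $\disc(T)\in\Z/2\Z$ be the valuation of its discriminant.

\begin{lemma}\label{lem:sd}
Suppose that $p$ is odd and the form on $T$ is perfect, or that $T$ is a permutation lattice with its standard form. Then $b(T)\equiv\disc(T)+\sum_vt_v(T)\bmod2$.
\end{lemma}

\begin{proof}
The two torsion terms are equal. The module $\sha(T)$ has a perfect alternating pairing, by \cite{Fl} in the first case and by Cassels's theorem for elliptic curves in the second.
\end{proof}

Let $p$ be odd and $H=C\rtimes H'$, with $|C|=p$ and $p\nmid|H'|$. Let $\lambda:H'\to\mu_{p-1}\subset\Z_p^\times$ give the action on $C$. Identify the augmentation ideal $\fa\subset\Z_p[C]$ with $\varpi\Z_p[\zeta_p]$, where $\varpi^{p-1}=-p$. For an $\cO[H']$-lattice $\Theta$ define $H$-lattices
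$$
N(\Theta)=\fa\otimes\Theta,\qquad P(\Theta)=\Z_p[C]\otimes\Theta=\Ind_{H'}^H\Theta,
$$
so that $P(\Theta)/N(\Theta)=\Theta$. The form $\Tr(x\bar y\varpi^{-p})$ on $\fa$ is perfect and alternating, with multiplier $\lambda$. Hence $N(\Theta)^*=N(\Theta^*\lambda^{-1})$. We use two kinds of structure on $\Theta$.
\begin{enumerate}[leftmargin=2.5em]
\item[(A)] A perfect invariant symmetric form. Then $P(\Theta)$ has one too, and for its restriction to $N(\Theta)$,
\begin{equation}\label{eq:disc}
\disc P(\Theta)=\disc\Theta+r(\Theta)+\disc N(\Theta).
\end{equation}
\item[(B)] A perfect alternating form with multiplier $\lambda^{-1}$. Then $N(\Theta)$ has a perfect invariant symmetric form.
\end{enumerate}

For $v\nmid p$, the module $\Phi_v(T)$ consists of the Frobenius invariants of $(E[p^\infty]\otimes T)^{I_v}$ modulo its divisible part. Suppose that $I_v$ acts on $T_pE$ through a finite group of order prime to $p$. Then $t_v(\Theta)=t_v(P(\Theta))=0$, and
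\begin{equation}\label{eq:good}
t_v(N(\Theta))=\begin{cases}\len(E[p]\otimes\Theta)^{G_v}&\text{if the image of $I_v$ contains $C$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Parity of ranks}

\begin{proposition}\label{prop:par}
If $\rho$ is self-dual, then $U(\rho)=(-1)^{r(\rho)}$.
\end{proposition}

We use the following case of \cite[Theorem 0.1]{Ne}. Let $k$ be totally real, $k'/k$ a CM extension, and $\rho=\Ind_{k'/k}\psi$, with $\psi$ of finite order and trivial on the id\`eles of $k$. If $E$ has complex multiplication, suppose that its CM field does not lie in the field cut out by $\rho$. If $w_{E,\rho}=-1$, then the $\rho$-part of the $p^\infty$-Selmer group has odd corank for odd primes $p$ of good ordinary reduction. The required modularity of $E/k$ is supplied by \cite{Di}. By our standing hypothesis, $r(\rho)$ is then odd.

\begin{proof}
Put $D(\rho)=(-1)^{r(\rho)}U(\rho)$. This is $1$ on symplectic representations. By \cite[Theorem 1.2]{DD3} it is $1$ on the trivial character over any number field, and hence on quadratic characters. By Serre's induction theorem for orthogonal representations \cite{Se}, it remains to treat dihedral representations over number fields.

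\emph{Step 1: a local formula.} Let $4\mid n$, and let $\rho$ be a faithful two-dimensional representation of the dihedral group $D_{2n}$. We claim that, for every number field $k$ and homomorphism $\phi:G_k\to D_{2n}$,
$$
D(\rho\circ\phi)=\prod_vD_v.
$$
Here $D_v=\pm1$ depends only on $\rho$, $k_v$ and $\phi|_{G_v}$. Moreover $D_v=1$ if $v\nmid n\f_E$ or if $\phi(G_v)$ consists of rotations. We argue by induction on the number of odd prime factors of $n$.

If $n$ is a power of $2$, we use a relation from \cite{DD2}. Let $s,s'$ be non-conjugate reflections and $z$ the central involution. Let $\epsilon,\epsilon'$ be the two quadratic characters that are non-trivial on rotations. The permutation lattices on the cosets of $\langle s\rangle$ and $\langle s',z\rangle$, and on those of $\langle s'\rangle$ and $\langle s,z\rangle$, have the same character.

For $p=2$ their invariants $\disc$ differ by $r(\rho\oplus\epsilon\oplus\epsilon')$. Indeed, a constituent $Y$ of the Mordell--Weil space on which $z$ is trivial contributes $\dim Y^s-\dim Y^{s'}$. The constituent $\Q(\zeta_n)$ contributes the valuation of $\Nm_{\Q(\zeta_n)^+/\Q}(2+\zeta_n+\zeta_n^{-1})=2$. Now apply Lemma \ref{lem:sd}. The two permutation sets are isomorphic over cyclic subgroups, and their local terms vanish at good and infinite places. At the same places $U_v(\rho\oplus\epsilon\oplus\epsilon')=1$. This gives the claim.

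Now let $n=p^an'$, with $p$ odd and $p\nmid n'$. Write $\rho=\Ind\psi_p\psi'$ accordingly, and put $\Theta=\Ind\psi'$. Take $H=D_{2pn'}\subset D_{2n}$. Then $\Theta$ has both structures (A) and (B). The two resulting forms on $N(\Theta)\otimes\Q$ differ by $\alpha=\pm\varpi^{-1}\otimes\mathrm{diag}(1,-1)$, and $\alpha^{p-1}=-1/p$.

Induce $P(\Theta)$ and $\Theta\oplus N(\Theta)$, with their perfect forms, to $D_{2n}$. By \eqref{eq:disc} their invariants $\disc$ differ by
$$
r(\Ind\Theta)+\frac{r(\Ind N(\Theta))}{p-1}\equiv r(\Theta)+r(\rho),
$$
since $r$ is constant on Galois orbits. Lemma \ref{lem:sd} now gives a local formula for $D(\rho)D(\Theta)$. It is a version of the formula of Mazur and Rubin \cite{MR}.

At the places where we must show $D_v=1$, we have $U_v(\rho)=U_v(\Theta)$. If $\phi(G_v)$ consists of rotations, the two lattices have the form $T_i\oplus T_i^*$, with $T_1,T_2$ of the same character. Their local terms then have equal parity by Proposition \ref{prop:fe}.

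At a good place prime to $p$ we need \eqref{eq:good} to be even. We may assume that $C$ lies in the inertia group and that $\lambda$ is locally non-trivial. Then $\lambda$ is unramified and $q\equiv-1\bmod p$. If $\psi'$ is ramified, \eqref{eq:good} is $0$. Otherwise $\psi'$ is locally trivial, and \eqref{eq:good} is $\dim E[p]^{\Fr^2}$. This is $0$ or $2$, as $\Fr$ has determinant $-1$. The claim follows.

\emph{Step 2: the local terms are trivial.} We argue globally, as in \cite{DD3}. Let $\rho\circ\phi=\Ind_{k'/k}\psi$, and let $v\mid n\f_E$ be non-split in $k'$. By approximation, choose a totally real field $\tilde k$ with a place $\tilde v$ of completion $k_v$. We may also require a further place of degree one above each prime dividing $n\f_E$, and that $(-1)^{[\tilde k:\Q]}U_v(\rho)=-1$. Choose a CM extension $\tilde k'$ that agrees with $k'$ at $\tilde v$ and splits at all other places dividing $n\f_E$.

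Consider the profinite quotient of the id\`ele class group of $\tilde k'$ by the id\`eles of $\tilde k$ and the infinite places. The compact group $k_v'^\times/k_v^\times$, times the local units at those split places, embeds in it. So $\psi_v$ extends to a character $\tilde\psi$ that is unramified at those places. We may take its order divisible only by primes dividing $n$.

Put $\tilde\rho=\Ind\tilde\psi$. Then $U(\tilde\rho)=-1$. The CM field of $E$, if any, ramifies at a prime dividing $\f_E$, so it does not lie in the field cut out by $\tilde\rho$. Hence $D(\tilde\rho)=1$ by Nekov\'a\v r's theorem.

Do this for each of the finitely many $v$. Then enlarge $n$, keeping its prime factors, so that it kills every $\tilde\psi$. We may realise $\tilde\rho$ by a homomorphism to $D_{2n}$ that agrees with $\phi$ at $\tilde v$. Step 1 for $\tilde\rho$ gives $D_v=1$. Step 1 for $\phi$ then gives $D(\rho\circ\phi)=1$.
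\end{proof}

\subsection{Parity of valuations}\label{ss:val}

\begin{theorem}\label{thm:val}
Let $p$ be odd. Suppose that $\Q(\rho)/\Q(\rho)^+$ is ramified above $p$, and let $e$ be the ramification degree of $p$ in $\Q(\rho)$. If $p=3$, suppose that $E$ or $\rho$ is tamely ramified at $3$. Then
\begin{equation}\label{eq:val}
(-1)^{e\,b(\rho)+r(\rho)}\equiv U(\rho)\mod\p.
\end{equation}
\end{theorem}

In a tamely ramified quadratic extension we have $x_0/\bar x_0\equiv(-1)^{e\ord x_0}$. So, when $r(\rho)=0$, the theorem says that $x_0^{-1}\fB(\rho)$ has even valuation at the primes above $p$.

\begin{proof}
Let $F$ be the field cut out by $\rho$. Let $\cI$ be the inertia group of $p$ in $\Q(\zeta_{|G|})$, which is cyclic, and let $\iota$ be complex conjugation. Some $\sigma\in\cI$ of $2$-power order acts on $\Q(\rho)$ as $\iota$. The index $[\cI:\langle\sigma^2\rangle]$ is an odd multiple of $e$, and we replace $e$ by it.

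We prove \eqref{eq:val} for all virtual characters of subgroups of $G$ that are fixed by $\iota\sigma$. Both sides are then homomorphisms to $\{\pm1\}$, invariant under induction and under $\cI$.

\emph{Step 1: induction.} By Solomon's theorem, an odd multiple of $\triv$ is an integral combination of permutation characters on $2$-hyperelementary subgroups. So we may work in such a subgroup $H$, and take $\rho$ to be the sum of an $\iota\sigma$-orbit of irreducible characters.

If the orbit is non-trivial, then $\rho=\rho'+\rho'^{\iota\sigma}$ with $\rho'$ fixed by $\sigma^2$. In this case $r(\rho)$ is even, and $e\,b(\rho)\equiv e\ord U(\rho')$ by Proposition \ref{prop:fe}. Also $U(\rho)=U(\rho')/U(\rho')^\sigma\equiv(-1)^{e\ord U(\rho')}$, as required.

If $\rho$ is self-dual, it is fixed by $\sigma$. So $e\,b(\rho)$ is even, and Proposition \ref{prop:par} applies. We may therefore assume at every stage that $\rho$ is irreducible and not self-dual.

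Write $H=C\rtimes H'$, with $C$ a cyclic $p$-group and $p\nmid|H'|$. Then $\rho$ is non-trivial on $C$. Passing to a quotient, we may assume that it is faithful on $C$. So
$$
\rho=\Ind_{C\times H_0}^H\psi\theta,
$$
where $H_0\subset H'$ is the centraliser of $C$. Restricting $\rho$ to $C[p]\rtimes H'$ and inducing back gives an odd number of $\cI$-conjugates of $\rho$. So we may assume that $|C|=p$.

Some $g\in H'$ carries $\psi\theta$ to $\psi^{\iota\sigma}\theta^*$. By transitivity of induction we may assume that $H'=\langle H_0,g\rangle$. The order $n$ of $\lambda$ is then the order of $\iota\sigma$ on $\mu_p$. It is $1$ if $\sigma^2=1$, and otherwise a power of $2$ that is at least $4$.

\emph{Step 2: the lattice.} Put $\rho_0=\Ind_{H_0}^{H'}\theta$. It is self-dual and has the same reduction as $\rho$, up to semisimplification. If $n=1$, put $\Theta=\theta=\rho_0$. This has a structure (A) or (B).

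If $n\ge4$, then $\theta\not\simeq\theta^*$, as $\rho$ is not self-dual. So $\rho_0$ is the sum of $n/2$ distinct irreducibles $\Theta\lambda^i$, each restricting to $\theta\oplus\theta^*$ on $H_0$. After twisting, $\Theta$ has a symmetric or alternating form with multiplier $1$ or $\lambda^{-1}$. Composing it with $\mathrm{diag}(1,-1)$ gives a form on $\Theta\lambda^{n/4}$ with the same multiplier and the opposite symmetry. So again we may assume that $\Theta$ has a structure (A) or (B).

For every $n$, the representation $\rho_0$ is $\Theta$ plus a symplectic representation in case (A), and is symplectic in case (B). Put
$$
d_v=t_v(P(\Theta))-t_v(\Theta)\ \text{ in case (A)},\qquad d_v=t_v(N(\Theta))\ \text{ in case (B)}.
$$

\emph{Step 3: the global terms.} The character of $N(\Theta)$ is the sum of the distinct $\cI$-conjugates of $\rho$. Their number $e_1$ is $p-1$ if $n=1$, and $2(p-1)/n$ otherwise. So $e_1$ is even and $e/e_1$ is odd.

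The endomorphism algebra of $N(\Theta)\otimes\Q$ is a totally and tamely ramified extension of $\cO\otimes\Q$ of degree $e_1$. The adjoint involution on it is non-trivial, as $\rho$ is not self-dual. So $\MW(N(\Theta))\otimes\Q$ is an orthogonal sum of $r(\rho)$ forms $\Tr(ax\bar y)$ with $a=\bar a$. Each has a discriminant of odd valuation, since $a$ has even valuation and the different has valuation $e_1-1$. Thus $\disc N(\Theta)=r(\rho)$. By Lemma \ref{lem:sd} and \eqref{eq:disc}, in both cases
$$
e\,b(\rho)+r(\rho)\equiv r(\rho_0)+\sum_vd_v\mod2.
$$
We have $U(\rho_0)=(-1)^{r(\rho_0)}$ by Proposition \ref{prop:par}. So the theorem follows from the next proposition.
\end{proof}

\begin{proposition}\label{prop:loc}
For every place $v$ we have $U_v(\rho)/U_v(\rho_0)\equiv(-1)^{d_v}\bmod\p$.
\end{proposition}

The proof occupies the next two subsections. In the potentially multiplicative case, $\eta$ denotes the character of order at most $2$ that twists $E$ into a Tate curve. In that case, if $C$ lies in the inertia group, the component groups contribute $\langle\eta,\Theta\rangle$ to $t_v(P(\Theta))-t_v(\Theta)$. All inner products are taken over $G_v$.

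\subsection{Places where $C$ is not wildly ramified}

Suppose that the decomposition group meets $C$ trivially. Then $\rho\simeq\rho_0$ and $N(\Theta)\simeq\rho_0^{\oplus e_1}$ locally, and $P(\Theta)\simeq\Theta\oplus N(\Theta)$. Both sides are $1$.

Suppose that it contains $C$, but the inertia group does not. Then $C$ is central in it. The summands of $\rho$ are twists of those of $\rho_0$ by unramified characters of order $p$, so the ratio is $\equiv1$. The term $\lie$ depends only on the restriction to inertia, so it contributes a multiple of $p-1$ to $d_v$. The $p$-part $Z$ of the geometric component group of $E/F$ is cyclic, and $G_v$ acts on it by a character $\eta'$ of order at most $2$. For a $\Z_p[C]$-lattice $T_0$ we therefore have
$$
\len\Phi_v(T_0\otimes\Theta)=\langle\eta',\Theta\rangle\len_{\Z_p}(Z\otimes T_0)^C.
$$
This is the same for $T_0=\Z_p[C]$ and $T_0=\Z_p$. It is even in case (B), where $\Theta$ is locally symplectic. So $d_v$ is even.

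Now suppose that $C$ lies in the inertia group and $v\nmid p$. Then $\lambda$ is the mod $p$ cyclotomic character on $G_v$. With $V=V_pE$, put
$$
\Delta(Y)=\frac{\det(-\Fr\mid(V\otimes Y)^{I_v})}{\det(-\Fr\mid(Y\oplus Y(1))^{I_v})}.
$$
The product $U_v(Y)\Delta(Y)$ is a ratio of $\varepsilon_0$-factors. By \cite[Th\'eor\`eme 6.5]{De}, its reduction depends only on the semisimplified reduction of $Y$. So the ratio in the proposition is $\equiv\Delta(\rho_0)/\Delta(\rho)$.

Since $\rho_0\simeq\rho_0^*\simeq\rho_0\lambda$, the eigenvalues occurring in $\Delta(\rho_0)$ are stable modulo $\p$ under inversion and under multiplication by $q$. Hence $\Delta(\rho_0)\equiv(-1)^{\nu(\rho_0)}$, where $\nu(Y)$ is the number of eigenvalues $\equiv1$ of $\Fr$ on $(V\otimes Y)^{I_v}$. There are three cases. In the first two, $\Delta(\rho)=1$.

\emph{Potentially multiplicative reduction.} Here $\nu(\rho_0)=\langle\eta,\rho_0\rangle$. In case (A) this is $\equiv\langle\eta,\Theta\rangle=d_v$. In case (B) it is even. Locally $\Theta$ is then a sum of pairs $Y\oplus Y^*\lambda^{-1}$ and of irreducibles of dimension at least $2$. A pair contributes an even number to $d_v$, by Proposition \ref{prop:fe}. An irreducible $Y$ contributes $0$, because the composition factors $\eta\lambda^iY$ of $E[p^\infty]\otimes N(Y)$ have no invariants.

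\emph{Inertia acts on $V$ through a finite group of order prime to $p$.} The Weil pairing gives $\nu(Y)=\nu(Y^*\lambda^{-1})$. If $Y$ has a symmetric form with multiplier $\lambda^{-1}$, then $(E[p]\otimes Y)^{I_v}$ is symplectic, so $\nu(Y)$ is even. Apply this to the constituents of $\rho_0$ found in Step 2.

In case (A) we find that $\nu(\rho_0)$ is even, and $d_v=0$. In case (B) we find that $\nu(\rho_0)\equiv\nu(\Theta)$. Now $\Fr$ acts orthogonally on $(E[p]\otimes\Theta)^{I_v}$, so its unipotent Jordan blocks of even size come in pairs. Hence $\nu(\Theta)\equiv\len(E[p]\otimes\Theta)^{G_v}=d_v$, by \eqref{eq:good}.

\emph{Inertia acts on $V$ through $C_3$, $C_6$ or $\mathrm{SL}_2(\F_3)$, and $p=3$.} Here $n=1$, $q\equiv1\bmod3$ and $\nu(\rho_0)=0$. The group $\mathrm{SL}_2(\F_3)$ is generated by elements of order $3$. So in that case some element of $I_v$ acts as $-1$ on $V$ and maps trivially to $H$, and both sides are $1$.

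In the cyclic cases $G_v$ acts on $T_3E\simeq\Z_3[\zeta_3]$ by a character. This character is the product of a character $\eta'$ of order at most $2$ and a ramified pro-$3$ character. The space $(V\otimes\rho)^{I_v}$ has the same reduction as $(\eta'\Theta)^{I_v}$, so $\Delta(\rho)\equiv(-1)^{\langle\eta',\Theta\rangle}$. Also $t_v(T_0\otimes\Theta)=\langle\eta',\Theta\rangle\,t_v(T_0\otimes\eta')$ for every $\Z_3[C]$-lattice $T_0$. In case (B), $\langle\eta',\Theta\rangle$ is even. In case (A), $d_v=-\langle\eta',\Theta\rangle$: the twist of $E$ by $\eta'$ has Tamagawa number $3$, and acquires good reduction in a ramified cubic extension.

\subsection{Places where $C$ is wildly ramified}

We now use local notation. So $k$ is a $p$-adic field, $\Gal(F/k)=C\rtimes H'$, and $F/k'$ is ramified, where $k'=F^C$. The hypothesis of Theorem \ref{thm:val} makes $W$ tame. Enlarging $H'$, we assume that $E/k'$ is semistable.

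By \cite[Th\'eor\`eme 4.6]{DH}, we have $\varepsilon(Y\otimes\rho)=1$ when $\rho$ has no vector fixed by wild inertia and $Y$ is tame, of virtual dimension $0$ and with trivial determinant. So $U_v=1$ on representations without $C$-invariants. Thus Proposition \ref{prop:loc} reduces to the two lemmas below.

The norm identifies $\gr^{x/p}F$ with $\gr^xk'$, equivariantly for $H'$. So Lemma \ref{lem:tame}, over $k$ and over $F^{H'}$, gives
\begin{equation}\label{eq:lie}
\lie P(\Theta)-\lie\Theta=M(-pj,-j).
\end{equation}

\begin{lemma}
If $\Theta$ has a structure (A), then $U_v(\Theta)=(-1)^{t(P(\Theta))-t(\Theta)}$.
\end{lemma}

\begin{proof}
For $\Theta=Y\oplus Y^*$ both sides are $1$, by Proposition \ref{prop:fe}. So let $\Theta$ be irreducible.

Suppose that $\Theta$ is a character, so that all $s_i$ equal some $s\in\{0,\frac12\}$. The twist $E'$ of $E$ by $\Theta$ has invariant $j'\equiv j+s$. Then \eqref{eq:lie} equals
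$$
f(\lfloor s+pj\rfloor-\lfloor s+j\rfloor)\equiv f\lfloor pj'\rfloor+f(p-1)s\mod2.
$$
The formulas for tame root numbers \cite{Ro,Ko} say that $w(E')=(-1)^{f\lfloor pj'\rfloor}$, with an extra sign if $E'$ is a Tate curve. Since $U_v(\Theta)=w(E')\Theta(-1)$, the lemma holds in this case.

Otherwise, by inducing from an unramified extension, we may assume that $\Theta=\Ind_{k_2/k}\xi$. Here $k_2/k$ is unramified quadratic and $\xi$ is trivial on $k^\times$. If $pj\equiv j\bmod\Z$, then \eqref{eq:lie} is even. If not, then $pj\equiv-j$, and the symmetry $m(x)=m(-x)$ gives $M(-pj,-j)\equiv m(j)$. So \eqref{eq:lie} is odd exactly when $d\ge3$ and $\xi$ has order $d$ on inertia. This forces $q\equiv-1\bmod d$.

On the other side, $U_v(\Theta)=w(W\otimes\Theta)$. This is $1$ unless $d\ge3$ and $q\equiv-1\bmod d$, since otherwise $W$ has semisimplification $\mu\oplus\mu^{-1}$. In the remaining case $W=\Ind_{k_2/k}\mu$. The theorem of Fr\"ohlich and Queyrut \cite{FQ} then gives $w(W\otimes\Theta)=(-1)^{a(\mu\xi)+a(\mu^{-1}\xi)}$, as in \cite[Theorem 2]{Ro}. This is $-1$ exactly when $\xi$ has order $d$ on inertia.
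\end{proof}

\begin{lemma}
If $\Theta$ has a structure (B), then $t(N(\Theta))$ is even.
\end{lemma}

\begin{proof}
For $\Theta=Y\oplus Y^*\lambda^{-1}$ this follows from Proposition \ref{prop:fe}. So let $\Theta$ be irreducible, necessarily of even rank. Then $M$ is even on intervals of integer length.

Call $(Y\otimes\Theta)^{H'}$ the $\Theta$-part of $Y$. This functor is exact and kills every cyclic $p$-group. The $p$-part of $E(F)$ modulo the formal group $\hat E$ is cyclic. So Lemma \ref{lem:vol} and \eqref{eq:lie} give
$$
t(N(\Theta))=M(-pj,-j)+c,
$$
where $c$ is the length of the $\Theta$-part of the cokernel of the norm $\hat E(F)\to\hat E(k')$.

\emph{Step 1: the norm map.} We follow \cite{Ha}. Let $g_0$ generate $C$ and let $\pi_F$ be a uniformiser of $F$. Put $u=g_0\pi_F/\pi_F-1$ and $\beta=p\val u$. The group $H'$ acts on the leading term of $u$ by $\lambda$. As $\Theta^*\simeq\Theta\lambda$, it follows that
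$$
(p-1)\beta\in\Z,\qquad m(x)=m(\beta-x).
$$
Moreover $m(\beta/2)$ is even, because it is a sum of dimensions of symplectic eigenspaces of inertia.

Group the monomials of the formal sum of the conjugates of $x$ into $C$-orbits. This shows that the formal norm of $x$ is
$$
\Tr x+\sum_{i\ge1}a_i(\Nm x)^i\mod\Tr(x^2\cO_F),\qquad\text{where }[p](x)\equiv\sum a_ix^{pi}\bmod p.
$$
The $a_i$ matter only modulo $p$, and we may take $a_1\mid a_i$ for $p\nmid i$. One of $a_1,a_p$ is a unit.

Put $h=\val a_1$, with $h=\infty$ if $p\mid a_1$. The Hasse invariant $a_1(\omega^{\min})^{p-1}$ is fixed by inertia. So
\begin{equation}\label{eq:hasse}
h+(p-1)j\in\Z\qquad\text{if }h<\infty.
\end{equation}

Define the level of $x$ to be $p\val x$ in $\hat E(F)$, and $\val x$ in $\hat E(k')$. The $\Theta$-parts of the graded pieces at level $y$ have lengths $m(y-pj)$ and $m(y-j)$ respectively. The norm sends level $y$ to level at least
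$$
\varphi(y)=\min\Bigl(py,\ h+y,\ \frac{y+(p-1)\beta}p\Bigr).
$$
When $\varphi(y)$ is a level, the induced map of graded pieces is an additive polynomial. It has a term of degree $p^2$, $p$ or $1$ according as the first, second or third entry attains the minimum.

Let $y_0$ be the last break of $\varphi$, and put $x_1=y_0-pj$ and $x_2=\varphi(y_0)-j$. Levels above $y_0$ map onto the levels above $\varphi(y_0)$. Below $y_0$ the graded maps have kernels of order at most $p$, so they are injective on $\Theta$-parts. Since $px_2=x_1+(p-1)\beta$, we have $m(x_1)=m(x_2)$. Counting lengths gives
$$
t(N(\Theta))=M(x_1,x_2)+c_0,
$$
where $c_0$ is the length of the $\Theta$-part of the kernel at level $y_0$.

If $\varphi(y_0)<py_0$, then $c_0=0$, and $x_2-x_1\in\Z$ by \eqref{eq:hasse}. So we are done in this case.

Otherwise the reduction is supersingular and $y_0=\beta/(p+1)$. Then $(p+1)j\in\Z$, so $x_1+x_2\equiv\beta\equiv(p+1)x_1\bmod\Z$. The symmetry of $m$ gives
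$$
M(x_1,x_2)\equiv M(x_1,\beta-x_1)\equiv m(x_1)\mod2.
$$
It remains to show that $c_0\equiv m(x_1)$, and we may assume that $m(x_1)\ne0$.

\emph{Step 2: the kernel at the break.} Inertia acts on $\gr^{x_1}k'$ by a character with values in $\F_{p^2}^\times$. As $\Theta$ is irreducible and not a character, Frobenius does not fix this character. Hence $f$ is odd, $(p-1)x_1\notin\Z$, the rank of $\Theta$ is $2$, and $m(x_1)=f$ is odd. Also $x_2\not\equiv x_1\bmod\Z$, so the term of degree $p$ is absent by \eqref{eq:hasse}.

Let $Z\simeq\F_p^2$ be the kernel at level $y_0$ over the maximal unramified extension. It has the same inertia characters as $\Theta^*$ modulo $p$. We show that a Frobenius element $g$ has determinant $\lambda(g)=\det\Theta^*(g)$ on $Z$. The two representations are then isomorphic, so $c_0=1$, as required.

Take $g$ to be an arithmetic Frobenius. The curve $E$ has good reduction over the fixed field of $g$ in $k'^{\rm nr}$, and we use a parameter defined over that field. We compute in the graded ring of $\bar k$, where $\Nm x=x^p$. From $\Nm(1+u)=1$ we get $\Tr u=-u^p$. Hence $\Tr x=-u^{p-1}x$ at level $y_0$, and $Z$ is the set of roots of
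$$
a_px^{p^2}=u^{p-1}x.
$$
For a basis $z_1,z_2$ of $Z$, put $z=z_1z_2^p-z_1^pz_2$. Then $g$ multiplies $z$ by $\det(g|Z)$ and multiplies $u$ by $\lambda(g)$. Also $(z/u)^{p-1}=-1/a_p$. Therefore
$$
\det(g|Z)/\lambda(g)=(z/u)^{q-1}=-\Nm_{\F_q/\F_p}(a_p)^{-1}.
$$
As $f$ is odd, $\Nm_{\F_q/\F_p}(a_p)$ is the leading coefficient of $[q]$ on the reduced curve. For a supersingular curve over such a field, the square of Frobenius is $-q$, up to a cube root of unity when $p=3$. That root of unity acts trivially on the tangent space. So the leading coefficient is $-1$, and $\det(g|Z)=\lambda(g)$.
\end{proof}

This proves Proposition \ref{prop:loc} and Theorem \ref{thm:val}.

\subsection{Descent to the real subfield}

\begin{proof}[Proof of Theorem \ref{thm:ideal}(4)]
By part (2), the ideal $x_0^{-1}\fB(\rho)$ is fixed by complex conjugation. So we need it to have even valuation at each prime that ramifies in $\Q(\rho)/\Q(\rho)^+$. Theorem \ref{thm:val} covers all odd primes. There remains $p=2$, with $\rho$ a Dirichlet character of order $2^a\ge4$ that is unramified at the additive primes.

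Let $k\subset k_2\subset k_4$ be the top two quadratic layers of the field cut out by $\rho$, and let $\psi=\rho|_{G_k}$. The norm $y$ of $x_0$ to $\Q(i)$ has $y/\bar y=U(\psi)$. So if $U(\psi)^2=\pm1$, then this sign is the parity of the valuation of $x_0$.

The valuation of $\fB(\rho)$ is $\ord(\BSD(E/k_4)/\BSD(E/k_2))$. This is congruent modulo $2$ to $\rk E/k_2+\sum_vd_v$, where $d_v$ is the valuation of the ratio of the Tamagawa numbers above the place $v$ of $k$. By Proposition \ref{prop:par}, it suffices to check that
$$
U_v(\psi)^2=U_v(\triv\oplus\psi^2)\,(-1)^{d_v}.
$$
If $v$ splits in $k_2$, all three factors are $1$. If $v$ is inert in $k_4$, then $d_v=0$ and the other two factors are $(-1)^{a(W)}$. Otherwise $k_4/k_2$ is ramified, $E$ is semistable at $v$, and $U_v(\psi)=1$. If $E$ is split multiplicative over $k_2$, then $U_v(\triv\oplus\psi^2)=-1$ and $d_v=1$. If it is not, both factors are $1$. For non-split reduction this is because $k_2/k$ is then ramified, so that both Tamagawa numbers are $2$.
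\end{proof}

\section{Construction of the invariants}\label{s:end}

\begin{proof}[Proof of Theorem \ref{thm:obs}]
We define $\BSD(E,\rho)$ on one Galois orbit of irreducible representations at a time, and extend by C2. Let $\tau$ be the sum of the orbit. We shall arrange that
\begin{equation}\label{eq:end}
\BSD(E,\rho^*)=\overline{\BSD(E,\rho)},\qquad|\BSD(E,\tau)|=B(\tau),
\end{equation}
and that C3 and C4 hold on the orbit. Then C3 and C4 hold for all representations. So does C1, by \eqref{eq:end} and C4, since permutation representations have root number $1$. For self-dual $\rho$, condition C3 is Proposition \ref{prop:par}.

Suppose that $\rho$ is admissible, with $r(\rho)=0$ and $\bar\kappa(\rho)=0$. Let $\fb$ be the ideal of $\Q(\rho)^+$ that generates $x_0^{-1}\fB(\rho)$. Then $\fb=(y)\prod_i\fb_i^{\fg_i-1}$ for some $y\in\Q(\rho)^+$, which is totally positive if $\rho$ is self-dual. Put
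$$
\BSD(E,\rho^\fg)=(x_0y)^\fg.
$$
This satisfies C3--C5, and it satisfies \eqref{eq:end} by Theorem \ref{thm:ideal}(1). If $\kappa(\rho)=0$, we take $\fb=(y)$. Then $x_0y$ generates $\fB(\rho)$, and C6 follows from Theorem \ref{thm:ideal}(3). Note that the characters in C6 are admissible.

On every other orbit, give all the values the same modulus, as required by \eqref{eq:end}. Choose the sign by C4 if $\rho$ is self-dual. Otherwise choose the argument by C3 for one member of each dual pair, and take the conjugate for the other.

Conversely, assume Conjecture \ref{conj}, and put $y=\BSD(E,\rho)/x_0$. By C3--C5 it lies in $\Q(\rho)^+$, and it is totally positive if $\rho$ is self-dual. By C1, C2 and Theorem \ref{thm:ideal}(1), the ideal $y^{-1}\fb$ has norm $1$. It is therefore a product of ideals $\fb_i^{\fg_i-1}$, and $\bar\kappa(\rho)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
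A real abelian field ramified at only one prime is cyclic and totally ramified there. By genus theory, the coinvariants of its narrow class group are trivial. So $\bar\kappa=0$ in (2), while $\kappa=0$ in (3). Now apply Theorem \ref{thm:obs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:groups}]
In (1) and (2), every character field is real of prime power conductor or equals $\Q(\sqrt{-7})$, and the one-dimensional characters have order at most $2$. In (4), all characters are admissible, and $\Q(\zeta_d)^+$ has class number one for $d\le70$ \cite{vdL}. For a $p$-group the character fields lie in $\Q(\zeta_{p^n})$, and $E$ is tame at $3$ when $27\nmid\f_E$.

In (3), the irrational characters come in pairs $\rho,\rho^\fg$ with values in a quadratic field of odd discriminant. So they are admissible. If the field is imaginary, then $\Cl(\rho)$ is trivial.

Suppose that the field is real and $r(\rho)=0$. The sum $\rho\oplus\rho^\fg$ is the restriction of an irreducible representation of $S_n$, so it is a virtual permutation representation. In particular $\rho$ is orthogonal, and $w_\rho=w_{\rho^\fg}=1$ \cite{FQ}. Aylward \cite[\S1.1]{Ay} proves the following for curves semistable at $2$ and $3$, given the parity conjecture for twists. The products of local factors and of regulators attached to such a virtual permutation representation agree modulo norms from $\Q(\rho)$. Proposition \ref{prop:par} supplies her hypothesis. So $B(\rho\oplus\rho^\fg)$ is a norm. Being positive, it is the norm of a totally positive element. As in the converse part of Theorem \ref{thm:obs}, this gives $\bar\kappa(\rho)=0$.
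\end{proof}

\end{document}
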